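# Detecting Sparse Fields in Ising Models at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimax detection of a nonnegative external field on $s$ unknown sites, from one sample of a ferromagnetic Ising model on $n$ sites. We prove a lower bound that holds for every graph and every temperature. For the nearest neighbor model on a cube of side $L$ in $\mathbb Z^d$, $d\ge2$, with free boundary, the total signal strength needed is of order $\sqrt n$ at every non-critical temperature. At the critical temperature, a polynomially smaller strength suffices. For $d\ge5$ we determine the critical rate up to constants for every $s$: it is $\min\{L^{(d-1)/2},L^{d-1}/\sqrt s\}$. For dense signals we determine it in every dimension, in terms of the susceptibility.

## 1. Introduction

Dependence among observations can make a weak signal easier to see. This paper examines when that happens in an Ising model. Let $X\in\{\pm1\}^n$ have law
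$$\mathbb P_\mu(X=x)=\frac1{Z(\mu)}\exp\Big(\frac\beta2x^\top Qx+\mu^\top x\Big),$$
where $Q$ is symmetric with zero diagonal. The model is ferromagnetic throughout, that is, $\beta Q_{ij}\ge0$. We test
$$H_0:\mu=0\quad\text{against}\quad H_1:\mu\in\Xi(s,A),$$
where $\Xi(s,A)$ consists of the vectors with exactly $s$ nonzero entries, all at least $A>0$.

The risk of a test is its type I error plus its worst type II error over $\Xi(s,A)$. A sequence of tests is *powerful* if its risk tends to $0$. Detection is *impossible* if the minimax risk stays bounded away from $0$. The *separation rate* is $\rho_n$ if powerful tests exist when $s\tanh A\gg\rho_n$ and detection is impossible when $s\tanh A\lesssim\rho_n$.

The closest earlier results are the following.

- Mukherjee, Mukherjee and Yuan [21] showed that $s\tanh A\gg\sqrt n$ suffices whenever $\beta Q$ has bounded row sums. For the Curie–Weiss model they found the rate $\sqrt n$ off criticality and $n^{1/4}$ at criticality.
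- Mukherjee and Ray [22] obtained the rate $\sqrt n$ under their Condition (D), which bounds the row sums of both $Q$ and the null covariance matrix. On the lattice they treated high temperature, and low temperature with plus boundary condition. At criticality they gave heuristics for $s=n$.
- Structured supports are studied in [6, 10]. The critical lattice model, and the low temperature lattice model with free boundary, are listed as open in [6].

This leaves three questions. What replaces Condition (D) when correlations do not decay? Is the lattice rate $\sqrt n$ at low temperature with free boundary? Does criticality help on the lattice, and by how much? Our answers are as follows.

**(I)** A single lower bound, in terms of the variance of the *absolute* magnetization, holds for all ferromagnets. It contains the lower bound in the main theorem of [22].

**(II)** On the lattice with free boundary, the rate is $\sqrt n$ for every $\beta\ne\beta_c$.

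**(III)** At $\beta_c$, in every dimension $d\ge2$, strength $n^{1/2-\kappa}$ suffices for some $\kappa>0$, whatever the support. Thus $\beta_c$ is the only temperature at which the rate is not $\sqrt n$.

**(IV)** We find the exact critical rate for all $s$ when $d\ge5$, and for $s\asymp n$ when $d\ge2$.

We do not determine the critical rate for $s=o(n)$ in dimensions $2$, $3$ and $4$.

### 1.1. Organization

Section 2 states the results. Section 3 collects correlation estimates, and Section 4 proves the theorems.

### 1.2. Notation

For a set $U$ of sites and a field $\nu$, put $M_U=\sum_{x\in U}X_x$ and $\nu(U)=\sum_{x\in U}\nu_x$. The sum of all spins is $M$. The zero-field two-point function of the model restricted to $H$ is $G_H(x,y)$, taken to be $0$ unless $x,y\in H$.

On $\mathbb Z^d$, $|x|$ is the sup norm and $\Lambda_r(x)=\{y:|y-x|\le r\}$. A site is even or odd according to its coordinate sum. A dyadic cube is a set $2^jz+\{0,\dots,2^j-1\}^d$ with $z\in\mathbb Z^d$. Positive constants $c,C$ may depend on $d$ and $\beta$ and may change between lines. We write $\mathbb P'\lhd\mathbb P$ (contiguity) if $\mathbb P(E_n)\to0$ implies $\mathbb P'(E_n)\to0$.

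## 2. Main Results

### 2.1. General Graphs

**Theorem 2.1.** *Consider any sequence of ferromagnetic Ising models.*

1. *Let $U$ be a set of at least $s$ sites, and let $\sigma_n\to\infty$ satisfy $\operatorname{Var}_0|M_U|\le\sigma_n^2$. Detection is impossible if $s\tanh A\lesssim|U|/\sigma_n$.*
2. *If $\operatorname{Var}_0M=O(n)$, the separation rate is $\sqrt n$, and it is attained by rejecting for large $M$.*
3. *If $\operatorname{Var}_0|M|=O(n)$ and $\beta Q$ has bounded row sums, the separation rate is $\sqrt n$.*

We add three comments.

(i) Part 2 is the conclusion of the main theorem of [22]. It needs no bound on $Q$, and only an average bound on the covariance row sums.

(ii) The absolute value makes part 1 useful at low temperature, where $\operatorname{Var}_0M$ has order $n^2$.

(iii) The choice of $U$ matters at criticality, where we take it next to the boundary.

### 2.2. Nearest Neighbor Interactions

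Fix $d\ge2$. Let $\Lambda=\{1,\dots,L\}^d$ and $n=L^d$, and let $Q$ be the adjacency matrix of $\Lambda$. Write $\beta_c$ for the critical inverse temperature of $\mathbb Z^d$.

#### 2.2.1. Behaviour at Non-Critical Temperature

**Theorem 2.2.** *For every fixed $\beta\ge0$ with $\beta\ne\beta_c$, the separation rate is $\sqrt n$, for all $1\le s\le n$.*

The new part is the lower bound for $\beta>\beta_c$, which was predicted in [22].

#### 2.2.2. Behaviour at Critical Temperature

Let $G(x)=\mathbb E[X_0X_x]$ in the critical model on $\mathbb Z^d$, and put $\chi(r)=\sum_{|x|\le r}G(x)$.

**Theorem 2.3.** *Let $d\ge2$ and $\beta=\beta_c$.*

1. *There is $\kappa=\kappa(d)>0$ such that powerful tests exist whenever $s\tanh A\gg n^{1/2-\kappa}$.*
2. *Detection is impossible if $s\tanh A\lesssim\sqrt{n/\chi(L)}$. If $s\asymp n$, this is the separation rate, and it is attained by rejecting for large $M$.*

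**Theorem 2.4.** *Let $d\ge5$ and $\beta=\beta_c$. For all $1\le s\le n$, the separation rate is*
$$\min\Big\{L^{(d-1)/2},\ \frac{L^{d-1}}{\sqrt s}\Big\}.$$

Unlike the Curie–Weiss rate, this depends on the sparsity. It equals $n^{1/2-1/(2d)}$ for $s\le L^{d-1}$ and decreases to $n^{1/2-1/d}$ at $s=n$. The lower bound comes from signals near one face of the cube.

For $s=n$ we can compare with the heuristics of [22]. In $d=2$ we have $\chi(L)\asymp L^{7/4}$, so the threshold is $A\asymp n^{-15/16}$, in agreement with the scaling argument there. In $d\ge5$ it is $A\asymp n^{-1/2-1/d}$. The condition $A\gg n^{-3(d-2)/(2d)}$ suggested there is therefore not sufficient.

The main obstacle in the upper bounds is that nearby fields screen one another, so the mean of $M$ need not be proportional to $s\tanh A$. Our tests use the odd spins to flag places where screening may occur. They then apply the conditional centering of [21] to the flagged even sites only. These tests use knowledge of $\beta$ and $Q$.

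## 3. Technical Background

### 3.1. Correlation Inequalities

Let $\mu\ge\nu\ge0$, and let $Y$ be a linear combination of spins with nonnegative coefficients. By the GKS inequalities, spin covariances are nonnegative, and expectations of spin products increase with the fields and couplings. By the GHS inequality, spin covariances decrease with the field; see [11, 18]. Integrating in the field gives
$$\operatorname{Var}_\mu Y\le\operatorname{Var}_0Y,\qquad \mathbb E_0e^{tY}\le e^{t^2\operatorname{Var}_0Y/2},\tag{3.1}$$
$$\mathbb E_\mu Y\ge\sum_x\nu_x\operatorname{Cov}_\nu(X_x,Y),\qquad \mathbb E_\mu X_x\le\mathbb E_\nu X_x+\sum_y(\mu_y-\nu_y)\mathbb E_0X_xX_y.\tag{3.2}$$

**Lemma 3.1.** *For any site $x$ and any enumeration $y_1,\dots,y_m$ of the support of $\nu$,*
$$\operatorname{Cov}_\nu(X_x,Y)\ge\operatorname{Cov}_0(X_x,Y)-2\max_y\operatorname{Cov}_0(X_y,Y)\sum_{k\le l}\nu_{y_k}\nu_{y_l}\,\mathbb E_0X_xX_{y_l}.$$

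*Proof.* For an independent copy $X'$, Ginibre's inequality [16] gives $\mathbb E_\mu[(X_x+X_x')(X_y-X_y')(Y-Y')]\ge0$. Expanding, this says
$$\partial_{\mu_y}\operatorname{Cov}_\mu(X_x,Y)\ge-2\,\mathbb E_\mu X_x\operatorname{Cov}_\mu(X_y,Y).$$
Turn the fields on in the order $y_m,\dots,y_1$. While the field at $y_k$ increases, (3.2) bounds the mean of $X_x$ by $\sum_{l\ge k}\nu_{y_l}\mathbb E_0X_xX_{y_l}$. Bound the covariance by its zero-field value and integrate. ∎

### 3.2. Random Currents

A current $\mathbf n$ on a finite graph $V$ assigns a nonnegative integer to each edge and has weight $\prod_e(\beta Q_e)^{\mathbf n_e}/\mathbf n_e!$. Its sources are the vertices with odd total current. Let $\mathbf P_V^I$ be the weighted law on currents with source set $I$. Connections use edges with positive current. A field $\nu$ is encoded by joining each $x$ to a ghost vertex $\mathfrak g$ with coupling $\nu_x$.

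Write $\langle I\rangle_V$ for the zero-field mean of $\prod_{x\in I}X_x$. The switching lemma [1, 4, 11] states that, for $J\subset H\subset V$,
$$\langle I\triangle J\rangle_V\langle J\rangle_H=\langle I\rangle_V\ \mathbf P^I_V\otimes\mathbf P_H^\emptyset\big(\text{each cluster of }(\mathbf n+\mathbf n')|_H\text{ meets }J\text{ evenly}\big).\tag{3.3}$$
Take $I=J=\{x,y\}$, and then $I=\{x,y\}$, $J=\{y,z\}$ with both currents on $V$. This gives
$$G_V(x,y)-G_H(x,y)\le G_V(x,y)\,\mathbf P_V^{xy}(y\leftrightarrow V\setminus H)\le\sum_{z\in V\setminus H}G_V(x,z)G_V(z,y).\tag{3.4}$$

Now suppose $V=V_+\sqcup V_0\sqcup V_-$ has a coupling-preserving reflection $x\mapsto\bar x$ that fixes $V_0$ pointwise and exchanges $V_\pm$. Suppose no edge joins $V_+$ to $V_-$. Let $\mathcal C$ be the set of sites of $V_+$ connected to $V_0$ by the folded current $\mathbf n_e+\mathbf n_{\bar e}$. Switching between the two halves of $\mathbf n$, along a path from $y$ to $V_0$, leaves the parities on $V_0$ unchanged. This is the reflected switching lemma of [5]: for $x,y\in V_+$,
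$$\mathbf P_V^\emptyset(y\in\mathcal C)=G_V(y,\bar y),\qquad G_V(x,y)\,\mathbf P_V^{xy}(y\in\mathcal C)=G_V(x,\bar y).\tag{3.5}$$

**Lemma 3.2.** *For $x,y\in H\subset V_+$,*
$$G_V(x,y)-G_V(x,\bar y)\ge G_H(x,y)-\sum_{z\in H}G_H(x,z)G_V(z,\bar z)G_H(z,y).\tag{3.6}$$
*For any ferromagnet, any field $\nu\ge0$ and any set $H$ of sites containing $x,y$,*
$$\operatorname{Cov}_\nu(X_x,X_y)\ge G_H(x,y)-\sum_{z\in H}G_H(x,z)(\mathbb E_\nu X_z)^2G_H(z,y).\tag{3.7}$$

*Proof.* We use the usual conditioning on a cluster [1, 2]. Given $\mathcal C$, the current vanishes on edges leaving $V_+\setminus\mathcal C$, and inside that set only its sources are constrained. So by (3.5), the left side of (3.6) is the $\mathbf P_V^\emptyset$-mean of $G_{V_+\setminus\mathcal C}(x,y)$. By GKS and (3.4),
$$G_{V_+\setminus\mathcal C}(x,y)\ge G_H(x,y)-\sum_{z\in H\cap\mathcal C}G_H(x,z)G_H(z,y).$$
Taking the mean proves (3.6). For (3.7), apply (3.6) to two copies of the model joined at $V_0=\{\mathfrak g\}$. ∎

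### 3.3. The Critical Two-Point Function

Let $\beta=\beta_c$ and $v(r)=r^{-d}\chi(r)$. We use the following known facts, for $1\le r\le R$.

- **(G1)** $\chi(r)\ge cr$, by Simon's inequality [24].
- **(G2)** $G(x)\le G(y)$ if $|x|\ge d|y|$ [20]. Hence $G(x)\le Cv(r)$ for $|x|\ge r$, and the sum of $G$ over any $O(r^d)$ sites is $O(\chi(r))$.
- **(G3)** $v(R)\le C(r/R)^{1/4}v(r)$. For $d\ge3$ this follows from $\chi(R)/R^2\le C\chi(r)/r^2$ [3, Theorem 5.6]. For $d=2$ it follows from $G(x)\asymp(1+|x|)^{-1/4}$ [19].
- **(G4)** If $d\ge5$, then $G(x)\asymp(1+|x|)^{2-d}$ [13, 15]. Moreover, the mean of $X_0$ in $\Lambda_r(0)$ with plus boundary condition is at most $C/r$ [14, Theorem 1.2].

For a cube $H$, the *depth* $\delta_H(x)$ is the distance from $x$ to $\mathbb Z^d\setminus H$. We write $\delta=\delta_\Lambda$. The next lemma rests on a reflection comparison due to Camia, Jiang and Newman [8].

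**Lemma 3.3.** *There is $\eta\in(0,1/4)$ such that, for every cube $H$ and $1\le r\le\eta\delta_H(x)$,*
$$\sum_{y\in\Lambda_r(x),\ y\text{ odd}}G_H(x,y)\ge c\chi(r).$$
*The same holds for even sites.*

*Proof.* Embed $H$ in a large torus of even side. A cluster leaving $H$ meets one of the $2d$ hyperplanes adjacent to $H$. Apply the first inequality of (3.4), and then (3.5) for the reflection in each hyperplane. Let the torus grow, using uniqueness of the critical Gibbs measure [4, 11]. Each reflected image of $y$ is at distance at least $\delta_H(x)$ from $x$. So (G2) and (G3) give
$$G_H(x,y)\ge G(x-y)-Cv(\delta_H(x))\ge G(x-y)-C\eta^{1/4}v(r).$$
By GKS, $G(z)\ge\tanh(\beta)G(z')$ for neighbors $z,z'$. Hence the sum of $G(x-y)$ over either parity class of $\Lambda_r(x)$ is at least $c\chi(r)$. Now take $\eta$ small. ∎

**Lemma 3.4.** *Let $d\ge5$ and $\Sigma_w=\{x\in\Lambda:x_1\le w\}$. Then $\operatorname{Var}_0M_{\Sigma_w}\le CL^{d-1}w^3$ for all $w\ge1$.*

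*Proof.* We use a continuity bootstrap of the kind familiar from the lace expansion. Work first at $\beta<\beta_c$, where the full-space two-point function $G_\beta$ is summable [2]. Let $\mathbb H=\{x_1\ge K\}$, with $K\ge1$ to be chosen. For $a,b\ge K$ put
$$g(a,b)=\sum_{y:\,y_1=b}G_{\mathbb H}(ae_1,y),\qquad\theta(\beta)=\sup_{a,b\ge K}\frac{g(a,b)}{\sqrt{ab}}.$$
The infrared bound [15] gives $0\le\widehat G_\beta(pe_1)\le C/p^2$ for $|p|\le\pi$. The constant is uniform in $\beta<\beta_c$, since summability covers $\beta\le\beta_c/2$. With reflection in $\{x_1=0\}$, Cauchy–Schwarz gives
$$\sum_{y:\,y_1=b}\big[G_\beta(ae_1-y)-G_\beta(ae_1-\bar y)\big]=\frac1\pi\int_{-\pi}^\pi\widehat G_\beta(pe_1)\sin(ap)\sin(bp)\,dp\le C_0\sqrt{ab},$$
where we may take $C_0\ge1$.

Apply (3.6) in growing symmetric boxes, sum over $\{y_1=b\}$, and use $G_\beta(z-\bar z)\le Cz_1^{2-d}$. This yields
$$g(a,b)\le C_0\sqrt{ab}+C\sum_{j\ge K}g(a,j)\,j^{2-d}g(j,b),$$
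and hence $\theta\le C_0+C_1K^{4-d}\theta^2$. Fix $K$ with $4C_0C_1K^{4-d}<1$. Then $\theta$ never equals $2C_0$.

By Lebowitz's inequality [18], each $g(a,b)$ has $\beta$-derivative at most $2d(\sum_xG_\beta(x))^2$. So $\theta$ is continuous on $[0,\beta_c)$. As $\theta(0)\le1$, we get $\theta<2C_0$ throughout. Translate $\Lambda$ into $\mathbb H$ and let $\beta\uparrow\beta_c$ to obtain
$$\sum_{y:\,y_1=b}G_\Lambda(x,y)\le C\sqrt{x_1b}.$$
Sum over $b\le w$ and $x\in\Sigma_w$. ∎

### 3.4. The Supercritical FK Model

Fix $\beta>\beta_c$. Let $\phi_H^\xi$ be the FK-Ising measure on $H$ with edge parameter $1-e^{-2\beta}$ and boundary condition $\xi$, where $0$ is free and $1$ is wired. Giving the clusters of $\phi_\Lambda^0$ independent fair signs produces $\mathbb P_0$. In infinite volume, the same procedure produces $\frac12(\mathbb P^++\mathbb P^-)$, the mixture of the two pure phases.

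A field $\nu$ tilts the FK measure by $\prod_{\mathcal K}\cosh\nu(\mathcal K)$, a product over clusters. Each cluster $\mathcal K$ is then attached to the ghost with probability $\tanh\nu(\mathcal K)$. Attached clusters get sign $+$, and the others get fair signs.

Call $\Lambda_k(z)$ *good* if it contains a cluster that touches all its faces and includes every open path in it of diameter at least $k$. We call this the crossing cluster. The crossing clusters of good cubes with adjacent centers are connected. We use three known facts.

- **(F1)** For every $\xi$, the cube $\Lambda_k(z)$ is good with $\phi^\xi_{\Lambda_k(z)}$-probability at least $1-Ce^{-ck}$ [7, 23].
- **(F2)** The probabilities that an edge of $\Lambda_k(0)$ is open under $\phi^1_{\Lambda_{4k}(0)}$ and $\phi^0_{\Lambda_{4k}(0)}$ differ by $O(k^{-p})$ for every $p$, uniformly in the edge [12, Section 1.3].
- **(F3)** Spin covariances under $\mathbb P^+$ decay exponentially [12, Theorem 1.1].

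These references treat $d\ge3$. For $d=2$ the facts are classical consequences of duality; see [9, 11].

We also need one consequence of (F1).

- **(F4)** Under $\phi^0_{\Lambda_k(z)}$, each site lies on an open path of diameter at least $k$ with probability at least $c$.

To see this, take nested cubes of radii $j_0,j_0+1,\dots,k$ containing the site. For a large constant $j_0$, all are good with probability at least $1/2$. The smallest is then connected to every face of the largest. By FKG, we may also open all edges of the smallest at constant cost.

## 4. Proofs of Main Results

### 4.1. Proof of Theorem 2.1

We first compare sparse fields with a uniform one, using the tilted prior of [21].

**Lemma 4.1.** *Let $|U|\ge s$ and $4s\tanh(A)/|U|\le h\le1/2$. If $\mathbb P_{h1_U}\lhd\mathbb P_0$, detection is impossible.*

*Proof.* Give each $S\subset U$ of size $s$ prior weight proportional to $Z(A1_S)$. Let $\mathbb P_\pi$ be the resulting mixture of the laws $\mathbb P_{A1_S}$. If $U$ contains $k$ plus spins, then $d\mathbb P_\pi/d\mathbb P_0$ is proportional to
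$$f(k)=\sum_{S\subset\{1,\dots,|U|\},\ |S|=s}e^{2A|S\cap\{1,\dots,k\}|}.$$
By symmetry among the first $k+1$ indices,
$$0\le f(k+1)-f(k)\le(1-e^{-2A})\frac{s}{k+1}f(k+1).$$
Since $1-e^{-2A}\le2\tanh A$, we get $f(k+1)/f(k)\le(1-h)^{-1}\le e^{2h}$ for $k\ge|U|/2$. Thus $d\mathbb P_{h1_U}/d\mathbb P_\pi$ is a nondecreasing function of $M_U$ on $\{M_U\ge0\}$.

As $f$ increases, a Bayes test for this prior rejects on some event $\{M_U\ge\tau\}$. Suppose its Bayes risk tends to $0$ along a subsequence. Then $\mathbb P_0(M_U\ge\tau)\to0$, so eventually $\tau>0$, and
$$\mathbb P_\pi(M_U\ge\tau)\le\mathbb P_{h1_U}(M_U\ge\tau\mid M_U\ge0)\le2\,\mathbb P_{h1_U}(M_U\ge\tau)\to0.$$
This is a contradiction. ∎

**Lemma 4.2.** *If $\operatorname{Var}_0|M_U|\le\sigma^2$, then for all $h\ge0$,*
$$\mathbb E_0\big(d\mathbb P_{h1_U}/d\mathbb P_0\big)^2\le\exp\big(C(1+h^2\sigma^2)\big),$$
*where $C$ is universal.*

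*Proof.* Put $a=\mathbb E_0|M_U|$ and $\xi=|M_U|-a$. For $t\ge0$ let
$$\varphi(t)=\mathbb E_0e^{t\xi},\qquad\psi(t)=\log\mathbb E_0e^{tM_U}-ta.$$
Then $\varphi\ge1$, and $\varphi/2\le e^\psi\le\varphi$ by symmetry. The second moment in the lemma is $e^{\psi(2h)-2\psi(h)}\le4e^{\psi(2h)}$. If $\xi\equiv0$ we are done. Otherwise, define $\tau>0$ by $\varphi(\tau)=2$.

On $[0,\tau]$ we have $|\psi|\le\log2$. By GHS, $\psi''\ge0$ is nonincreasing. First and second differences on $[0,\tau]$ therefore give $\psi'(\tau/2)\le C/\tau$ and $\psi''(\tau/2)\le C/\tau^2$. Hence $\psi(t)\le C(1+t^2/\tau^2)$ for all $t\ge0$. It remains to bound $\epsilon=\tau\sigma$ from below, and we may assume $\epsilon\le2^{-10}$.

The function $\varphi''$ is log-convex, with $\varphi''(0)\le\sigma^2$, and $\varphi'(0)=0$. Taylor's formula at $\tau$ thus gives $W:=\tau^2\varphi''(\tau)\ge2$.

Under $\mathbb P_{\tau1_U}$, the density of $\xi$ relative to its null law is at least $e^{\tau\xi}/4$. Let $\xi'$ be an independent copy, and restrict to $|\xi'|\le2\sigma$, which has null probability at least $3/4$. Then
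$$\psi''(\tau)\ge\operatorname{Var}_{\tau1_U}\xi\ge\tfrac1{32}\mathbb E_0\big[(\xi-\xi')^2e^{\tau\xi+\tau\xi'}\big]\ge\tfrac1{64}\big(\tfrac12\varphi''(\tau)-8\sigma^2\big)\ge\frac{W}{256\tau^2}.$$
On the other hand, splitting according to the sign of $M_U$ gives
$$\psi''(\tau)\le\psi''(\tau/2)\le2\,\mathbb E_0\big[(M_U-a)^2e^{\tau(M_U-a)/2}\big]\le2\varphi''(\tau/2)+C\tau^{-2}e^{-\tau a/4}.$$
By log-convexity, these bounds imply $W/256\le2\epsilon\sqrt W+Ce^{-\tau a/4}$, which forces $\tau a\le C$.

Consequently $\tau^2\mathbb E_0M_U^2\le C$, and (3.1) gives $\tau^2\varphi''(2\tau)\le C$. Using log-convexity once more,
$$2\le W\le\epsilon\sqrt{\tau^2\varphi''(2\tau)}\le C\epsilon.\qquad∎$$

Part 1 follows from the two lemmas with $h=K/\sigma_n$, where $K$ is a large constant. It gives the lower bounds in parts 2 and 3, since $\operatorname{Var}_0|M|\le\operatorname{Var}_0M$.

For the upper bound in part 2, GKS gives $\mathbb E_\mu M\ge s\tanh A$, so (3.1) and Chebyshev's inequality apply. The upper bound in part 3 is the result of [21] quoted in the introduction. ∎

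### 4.2. Proof of Theorem 2.2

The upper bound is from [21]. For $\beta<\beta_c$, the lower bound follows from Theorem 2.1 and the summability of $G_\beta$.

Let $\beta>\beta_c$ and $h=K/\sqrt n$, with $K\ge1$ fixed. By Lemma 4.1, it suffices to prove $\mathbb P_{h1_\Lambda}\lhd\mathbb P_0$. Put
$$\ell=L^{1/(4d)},\qquad k=\lceil\log^2L\rceil,\qquad U=\{x:\delta(x)>\ell\},\qquad\nu=h1_U.$$
Call a quantity *negligible* if it is $O(L^{-p})$ for every $p$.

#### 4.2.1. The Bulk

Couple $\phi_\Lambda^0$ below the infinite-volume FK measure. By (F1) and (F2), outside a negligible event the configurations agree at depth at least $\ell/2$, and all cubes $\Lambda_k(z)$ with $z\in U$ are good. Each site of $U$ then either has the same small cluster in both configurations, or lies in the connected union of the crossing clusters. So the configurations induce the same partition of $U$.

It follows that the null law of $X|_U$ is at negligible total variation distance from that under $\frac12(\mathbb P^++\mathbb P^-)$. By (F3),
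$$\operatorname{Var}_0|M_U|\le\mathbb E_0\big(|M_U|-\mathbb E^+M_U\big)^2=O(n).$$
Lemma 4.2 gives $\mathbb P_\nu\lhd\mathbb P_0$. The coupling also gives
$$\mathbb E_0|M_S|\ge c|S|\qquad(S\subset U).\tag{4.1}$$

#### 4.2.2. The Boundary Layer

**Lemma 4.3.** *$\operatorname{Cov}_\nu(X_x,X_y)$ is negligible, uniformly over $x,y\in\Lambda$ with $|x-y|\ge\ell$.*

The lemma gives $\operatorname{Var}_\nu M_{\Lambda\setminus U}\le CL^{d-1}\ell^{d+1}=o(n)$. By GHS,
$$\mathbb E_\nu\big(d\mathbb P_{h1_\Lambda}/d\mathbb P_\nu\big)^2\le\exp\big(h^2\operatorname{Var}_\nu M_{\Lambda\setminus U}\big)=O(1).$$
Hence $\mathbb P_{h1_\Lambda}\lhd\mathbb P_\nu\lhd\mathbb P_0$, which proves the theorem. The proof of the lemma ends with a sprinkling step. This was suggested by [17], where sprinkling of double currents yields correlation decay on $\mathbb Z^d$.

*Proof of Lemma 4.3.* Let $\mathbf n_1,\mathbf n_2$ be independent currents on $\Lambda\cup\{\mathfrak g\}$ with sources $\{x,y\}$ and $\emptyset$. By (3.3), the covariance is at most the probability that $x\not\leftrightarrow\mathfrak g$ in $\mathbf n_1+\mathbf n_2$.

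Condition on the cluster $D$ of $x$ in $\mathbf n_1$. We may assume $\mathfrak g\notin D$. Then $|D|\ge\ell$, and off $D$ the current $\mathbf n_1$ is sourceless. We show that $D\not\leftrightarrow\mathfrak g$ has negligible conditional probability.

Let $\Lambda'=\{z:\Lambda_k(z)\subset\Lambda\}$ and $F=\{z\in\Lambda':\Lambda_k(z)\cap D=\emptyset\}$. The sizes of $\Lambda'\setminus F$ and $D$ differ by a factor at most $(2k+1)^d$. Let $F^*$ be the union of the components of $F$ having at least $L^{d-1/2}$ sites. Recall the isoperimetric inequality: at least $c|S|^{1-1/d}$ edges of $\Lambda'$ leave any $S\subset\Lambda'$ with $|S|\le|\Lambda'|/2$.

**Case 1: $|F^*|<|\Lambda'|/2$.** Isoperimetry for the other components of $F$ gives $|\Lambda'\setminus F|\ge cL^{d-1+1/(2d)}$. Since $|\Lambda\setminus U|\le CL^{d-1}\ell$, it follows that $h|D\cap U|\ge L^c$. The probability that $\mathbf n_2$ vanishes on all ghost edges at $D$ is
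$$\frac{Z(\nu1_{\Lambda\setminus D})}{Z(\nu)}\le\frac1{\mathbb E_0\cosh(hM_{D\cap U})},$$
by GKS. This is negligible by Jensen's inequality and (4.1).

**Case 2: $|F^*|\ge|\Lambda'|/2$.** Now at least $L^c$ edges of $\Lambda'$ leave $F^*$, and each ends outside $F$. So there are $m\ge L^{c'}$ disjoint cubes $\Lambda_k(z)$ with $z\in F^*$, each containing a neighbor of $D$. Choose one such neighbor in each cube, and call this set $I$.

Take independent Ising configurations $X'$ on $\Lambda\setminus D$ and $X''$ on $\Lambda$, both with field $\nu$, together with their FK configurations. Outside a negligible event, the following hold.

(a) *In both configurations, every cube centered in $F^*$ is good, and its crossing cluster is attached to the ghost.* Removing the field from one cube changes probabilities by a factor at most $e^{2h(2k+1)^d}\le2$, so (F1) applies. Each component of $F^*$ then yields a cluster $\mathcal K$ of at least $L^{d-1/2}/(2k+1)^d$ sites, and so $\nu(\mathcal K)\ge L^c$.

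(b) *At least $2c_1m$ sites of $I$ are attached in both configurations, for a constant $c_1>0$.* Given any edges outside a cube, the configuration inside dominates the free measure. Now use (F4), the binomial tail bound and (a).

(c) *No unattached cluster contains more than $k$ sites of $I$.* Explore the cluster of a site of $I$. Whenever it first reaches a chosen cube, reveal that whole cube. By (F4), with conditional probability at least $c$ the entry site lies on a path of diameter at least $k$ in that cube. By (a), such a path is attached. The probability of $k$ failures is at most $(1-c)^k$.

Apply Hoeffding's inequality to the signs of the unattached clusters, first in $X'$ and then in $X''$. By (b) and (c), the event $\sum_{z\in I}X_z'X_z''\le c_1m$ has negligible probability.

By (3.3) with no sources, $X'X''$ on $\Lambda\setminus D$ has the same joint moments, and so the same law, as the following coloring. Restrict $\mathbf n_1+\mathbf n_2$ to the complement of $D$. Give the ghost cluster sign $+$ and every other cluster a fair sign. If $N$ sites of $I$ lie in the ghost cluster, symmetry of the other signs gives
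$$\mathbf P(N\le c_1m)\le2\,\mathbb P\Big(\sum_{z\in I}X_z'X_z''\le c_1m\Big).$$

Finally, choose an edge to $D$ from each of these $N$ sites. Given the currents off $D$ and all parities, $\mathbf n_2$ vanishes on these edges independently, each with probability at most $1/\cosh\beta$. If $N>c_1m$, the probability that it vanishes on all of them is negligible. ∎

### 4.3. Proof of Theorem 2.3

We begin with two lemmas that are also used for Theorem 2.4 or guide its proof. The roles of even and odd sites can be exchanged throughout.

**Lemma 4.4.** *Let $\mathcal F$ be a set of even "flagged" sites determined by the odd spins. Suppose $\mathbb E_0|\mathcal F|\le\epsilon^2q^2$. There is a test, depending only on $\mathcal F$, $q$ and $\epsilon$, with type I error at most $C\epsilon$. Its type II error at $\mu$ is at most $C\epsilon$ if some field $0\le\nu\le\min(\mu,1)$ has mass at least $q$ and satisfies $\mathbb P_\mu(x\in\mathcal F)\ge1-\epsilon$ on its support.*

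*Proof.* Put $\widetilde X_x=X_x-\tanh(\beta\sum_{y\sim x}X_y)$. Given the odd spins, these variables are independent over even $x$ and have variance at most $1$. Their conditional means are $0$ under the null. Under $\mathbb P_\mu$ they are at least $b\nu_x$, where $b=\operatorname{sech}^2(2d\beta+1)$.

Reject if $|\mathcal F|>\epsilon q^2$ or $\sum_{x\in\mathcal F}\widetilde X_x>bq/4$. Markov's inequality gives $\mathbb P_0(|\mathcal F|>\epsilon q^2)\le\epsilon$ and $\mathbb P_\mu(\nu(\mathcal F)<q/2)\le2\epsilon$. The conditional Chebyshev inequality bounds the remaining errors by $C\epsilon$. ∎

For a dyadic cube $B$ of side $r$, let $B^*$ be the set of odd sites of $\Lambda$ within distance $r$ of $B$. Put
$$Y_B=r^{-d}v(r)^{-1/2}M_{B^*}.$$
If $B'$ has side $r'\ge r$, then (G2) and (G3) give
$$\operatorname{Cov}_0(X_x,Y_B)\le C\sqrt{v(r)},\qquad\operatorname{Cov}_0(Y_B,Y_{B'})\le C(r/r')^{1/8}.\tag{4.2}$$

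**Lemma 4.5.** *There is $\epsilon_0\in(0,1)$ with the following property. Let $B$ have side $r=2^k$, and let $0\le\nu\le\mu$ be supported on sites of $B$ of depth at least $r/\eta$. Let $\nu_j^*$ be the largest $\nu$-mass of a dyadic cube of side $2^j$. If $\sum_{j=0}^kv(2^j)(\nu_j^*)^2\le7\epsilon_0^2$, then*
$$\mathbb E_\mu Y_B\ge c\sqrt{v(r)}\,\nu(B).$$

*Proof.* Fix $x$ in the support. Lemma 3.3 gives $\operatorname{Cov}_0(X_x,Y_B)\ge c\sqrt{v(r)}$. Apply Lemma 3.1 with the support ordered by increasing distance from $x$. Grouping distances dyadically and using (G2), the double sum there is at most $C\sum_jv(2^j)(\nu_j^*)^2$. By (4.2),
$$\operatorname{Cov}_\nu(X_x,Y_B)\ge(c-C\epsilon_0^2)\sqrt{v(r)}.$$
Take $\epsilon_0$ small and use (3.2). ∎

#### 4.3.1. Proof of Part 1

Put $t=\tanh A$. We run one test for each parity, so we may assume that $\mu\ge t1_S$ for a set $S$ of at least $s/2$ even sites. Call a site *deep* if its depth is at least $L^{1-1/(16d)}$. Let $2^K$ be the largest power of two not exceeding $\eta L^{1-1/(16d)}$.

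*Thinning the field.* We use the construction from the proof of Frostman's lemma. Set $b_j=2^{j/8}v(2^j)^{-1/2}$, so that $b_0\le1$. Let $\nu^0$ equal $b_0t$ on the deep sites of $S$ and $0$ elsewhere.

For $j=1,\dots,K$, call a dyadic cube of side $2^j$ *saturated* if its $\nu^{j-1}$-mass exceeds $b_j$. Obtain $\nu^j$ by scaling the field in each such cube down to mass $b_j$. By (G3), every scaling factor is at least $b_j/(2^db_{j-1})\ge\vartheta$, for a constant $\vartheta\in(0,1)$.

Let $m=\lfloor\log L/(16\log(1/\vartheta))\rfloor$. Call a deep site of $S$ *poor* if it lies in fewer than $m$ saturated cubes. A poor site keeps at least a fraction $L^{-1/16}$ of its initial field. At most $CL^{1/16}$ cubes of side $2^K$ meet $\Lambda$, and $b_K\le CL^{1/8+(d-1)/2}$ by (G1). Hence
$$t\cdot\#\{\text{poor sites}\}\le CL^{d/2-1/4}.\tag{4.3}$$

*The effect of a saturated cube.* If $B$ is saturated and has side $2^k$, take $\nu=\epsilon_02^{-k/8}\nu^k1_B$. Then $\nu(B)=\epsilon_0v(2^k)^{-1/2}$, and
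$$\sum_{j\le k}v(2^j)(\nu_j^*)^2\le\epsilon_0^2\sum_{j\le k}2^{(j-k)/4}\le7\epsilon_0^2.$$
Lemma 4.5 gives $\mathbb E_\mu Y_B\ge\gamma$ for a constant $\gamma>0$.

*The test.* For deep $x$, let $Y(x)$ be the sum of $Y_B$ over dyadic cubes $B\ni x$ of side at most $2^K$. By (4.2), $\operatorname{Var}_0Y(x)\le C\log L$. Flag all even sites that are not deep, and all deep even sites with $Y(x)\ge\gamma m/2$.

By (3.1), a deep site is flagged under the null with probability at most $\exp(-cm^2/\log L)\le L^{-c}$. The fraction of sites that are not deep is at most $CL^{-1/(16d)}$. So $\mathbb E_0|\mathcal F|\le Cn^{1-2\kappa}$ for some $0<\kappa\le1/(4d)$.

If $x\in S$ is deep and not poor, then $\mathbb E_\mu Y(x)\ge\gamma m$, because all terms have nonnegative mean. By (3.1) and Chebyshev's inequality, $x$ is flagged with probability at least $1-C/\log L$.

Suppose $st\gg n^{1/2-\kappa}$. By (4.3), the field $t1_S$ with the poor sites removed has mass at least $st/4$ for large $n$. Lemma 4.4 now applies with $q=st/4$ and some $\epsilon\to0$. ∎

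#### 4.3.2. Proof of Part 2

We have $\operatorname{Var}_0M\le n\chi(L)=n^2v(L)$, so Theorem 2.1 gives the lower bound.

Now let $s\ge c_1n$ and $\tanh A\gg n^{-1}v(L)^{-1/2}$. Constants below may depend on $c_1$. The set $S$ of support sites of depth at least $c_1L/(4d)$ has size at least $s/2$. Fix a small $\zeta>0$ and a power of two $r\in(\zeta L/2,\zeta L]$. By (G3), $t_r=\epsilon_0r^{-d}v(r)^{-1/2}$ is at most $\tanh A$ for large $n$.

For each dyadic cube $B$ of side $r$, the field $t_r1_{S\cap B}$ satisfies the hypothesis of Lemma 4.5, since
$$\sum_{2^j\le r}v(2^j)\,t_r^2\,2^{2dj}=\epsilon_0^2\sum_{2^j\le r}\frac{2^{dj}\chi(2^j)}{r^d\chi(r)}\le2\epsilon_0^2.$$
Hence $\mathbb E_\mu M_{B^*}\ge c\sqrt{v(r)}\,|S\cap B|$. The sets $B^*$ have bounded overlap, so
$$\mathbb E_\mu M\ge cn\sqrt{v(r)}\ge c\zeta^{-1/8}n\sqrt{v(L)}.$$
As $\zeta$ is arbitrary, $\mathbb E_\mu M/(n\sqrt{v(L)})\to\infty$ uniformly over $\Xi(s,A)$. Conclude with (3.1) and Chebyshev's inequality. ∎

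### 4.4. Proof of Theorem 2.4

Put $w_0=\lceil s/L^{d-1}\rceil$ and $\rho=\sqrt{L^{d-1}/w_0}$. This has the order of the stated rate. The lower bound follows from Theorem 2.1 with $U=\Sigma_{w_0}$ and Lemma 3.4.

For the upper bound we treat one layer of depths at a time. Let $w$ denote a power of two, and put $\alpha=1/512$.

**Lemma 4.6.** *There is $\eta_1\in(0,\eta)$ such that the following holds for all large $w$. Suppose $0\le\nu\le w^{-1/8}$, and $\nu(B)\le2^dw^\alpha r^{(d-2)/2}$ for every dyadic cube $B$ of side $r\le\eta_1w$. If $\delta(x)\ge w$ and $1\le r\le\eta_1w$, then*
$$\sum_{y\in\Lambda_r(x),\ y\text{ odd}}\operatorname{Cov}_\nu(X_x,X_y)\ge cr^2.$$

*Proof.* Let $p=d-13/4$, so that $(d-2)/2\le p-1/4$. Use the first hypothesis when $u\le w^{1/64}$ and the second otherwise. This gives
$$\nu(\Lambda_u(z))\le\epsilon u^p\quad(1\le u\le2w),\qquad\text{where }\epsilon=C(\eta_1)w^{-\alpha}.$$
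By GKS, the field outside $\Lambda_w(z)$ has no more effect on $X_z$ than a plus boundary condition. So (3.2) and (G4) give
$$\mathbb E_\nu X_z\le\frac Cw+Cf(z),\qquad f(z)=\sum_{u\in\{1,2,4,\dots,w\}}u^{2-d}\nu(\Lambda_u(z)).$$
For each such $u$, since $p<d-2$,
$$\sum_{z\in\Lambda_w(x)}G(x-z)\,\nu(\Lambda_u(z))^2\le C\epsilon u^{p+d}\sum_{y\in\Lambda_{2w}(x)}\frac{\nu_y}{(u+|x-y|)^{d-2}}\le C\epsilon^2u^{2p+2}.$$
Minkowski's inequality then gives
$$\Big(\sum_{z\in\Lambda_w(x)}G(x-z)f(z)^2\Big)^{1/2}\le C\epsilon\sum_uu^{-1/4}\le C\epsilon.$$
Apply (3.7) with $H=\Lambda_{r/\eta}(x)\subset\Lambda$. By Lemma 3.3, (G2) and (G4), the sum in the statement is at least
$$\chi(r)\big[c-C(r/\eta w)^2-C\epsilon^2\big].$$
Choose $\eta_1$ small and then $w$ large. ∎

**Lemma 4.7.** *Let $\Gamma=\{x\in\Lambda:w\le x_1=\delta(x)<2w\}$ and $q=\lambda\sqrt{L^{d-1}/w}$, with $\lambda$ large. There is a test with type I error at most $C\lambda^{-\alpha}$. Its type II error is at most $C\lambda^{-\alpha}$ whenever $\mu\ge\nu$ for some field $0\le\nu\le w^{-1/8}$ of mass at least $q$ supported on the even sites of $\Gamma$.*

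*Proof.* If $w\le\sqrt\lambda$, then $|\Gamma|\le wL^{d-1}\le q^2/\lambda$. Flag every even site of $\Gamma$ and apply Lemma 4.4.

Let $w>\sqrt\lambda$. Call a dyadic cube of side $r\le\eta_1w$ *heavy* if its $\nu$-mass exceeds $w^\alpha r^{(d-2)/2}$. Single sites are not heavy. We give a test for each of two cases, and reject if either test does.

**Case 1: heavy cubes carry at least half the mass.** Each heavy cube contains a minimal heavy cube $B$, say of side $r$. The field $\nu1_B$ satisfies the hypotheses of Lemma 4.6. So (3.2) and (G4) give
$$\mathbb E_\mu Y_B\ge c\,\nu(B)\,r^{2-d}v(r)^{-1/2}\ge2\gamma_1w^\alpha$$
for a constant $\gamma_1>0$.

Flag an even site $x\in\Gamma$ if $Y_B\ge\gamma_1w^\alpha$ for some dyadic cube $B\subset\Lambda_w(x)$. By (3.1) and (4.2), each support site in a heavy cube is flagged with $\mathbb P_\mu$-probability at least $1-Cw^{-2\alpha}\ge1-C\lambda^{-\alpha}$. Under the null,
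$$\mathbb E_0|\mathcal F|\le wL^{d-1}\cdot Cw^de^{-cw^{2\alpha}}\le CL^{d-1}/w=Cq^2/\lambda^2.$$
Lemma 4.4 applies with mass $q/2$ and $\epsilon=C\lambda^{-\alpha}$.

**Case 2: heavy cubes carry less than half the mass.** Delete the field on all heavy cubes. What remains has mass at least $q/2$ and satisfies the hypotheses of Lemma 4.6. Taking $r=\eta_1w$ there and using (3.2), we get
$$\mathbb E_\mu M_{\Sigma_{3w}}\ge cw^2q=c\lambda\sqrt{L^{d-1}w^3}.$$
Reject when $M_{\Sigma_{3w}}$ exceeds half this bound. By Lemma 3.4 and (3.1), both errors are at most $C\lambda^{-2}$. ∎

We can now finish the proof. Suppose $s\tanh A\gg\rho$. Choose $\lambda\to\infty$ with $\lambda\le\sqrt L$ and $t:=\lambda\rho/s\le\tanh A$.

Let $w_*$ be the largest power of two with $2d(w_*-1)L^{d-1}\le s/2$. Then $w_*\asymp w_0$, and at least $s/2$ support sites have depth at least $w_*$. Classify these sites by nearest face, by parity, and by the range $[w,2w)$ containing their depth, where $w=2^jw_*$ and $j\ge0$. Since $\sum_j2^{-j/8}<\infty$, some class contains at least $cs2^{-j/8}$ sites.

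Put the field $\min(t,w^{-1/8})$ on that class. If $w_0>1$, then $t\le1/L\le w^{-1/8}$. If $w_0=1$, then $w_*=1$ and $w^{-1/8}=2^{-j/8}$. In both cases the field is at least $2^{-j/8}t$ per site. Its mass is therefore at least
$$c\lambda2^{-j/4}\rho\ge\lambda_j\sqrt{L^{d-1}/w},\qquad\text{where }\lambda_j=c'\lambda2^{j/4}.$$

Run the test of Lemma 4.7 with parameter $\lambda_j$ for every face, parity and $j$, and reject if any of them rejects. The type I error is at most $C\sum_j\lambda_j^{-\alpha}=O(\lambda^{-\alpha})$. The type II error is $O(\lambda^{-\alpha})$ uniformly over $\Xi(s,A)$. ∎
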